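\documentclass[preprint]{elsarticle}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}
\newdefinition{definition}[theorem]{Definition}
\newproof{proof}{Proof}
\newcommand{\str}{\triangleright}
\newcommand{\Ftwo}{\mathbb{F}_2}

\begin{document}
\begin{frontmatter}

\title{Simple Covers of Multigraphs with Semi-edges:\\
Kratochv\'{\i}l's Conjecture and the Stronger-than Relation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A multigraph $A$ is \emph{stronger} than a multigraph $B$ if every simple
graph that covers $A$ also covers $B$. In 2022, Kratochv\'{\i}l conjectured
that a graph without semi-edges is stronger than $B$ only if it covers $B$.
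We prove the conjecture. The simple graph that witnesses a failure to cover
$B$ can have arbitrarily large girth, and it can be $\lambda$-edge-connected
whenever $A$ is, for $\lambda\ge3$. We then determine the relation for all
pairs of connected graphs, with semi-edges allowed. For minimum degree at
least three it coincides with the semi-covering relation of Kratochv\'{\i}l and
Nedela, and in general it is decided by a single double cover of $A$. In
particular, the relation is decidable, and deciding it is NP-complete. We also
answer a question of Bok et al.\ on graphs that are stronger than each other.
The main tool is a gadget whose pendant edges are controlled by a parity
argument that works for every target graph.
\end{abstract}

\end{frontmatter}

\section{Introduction}

\subsection{Graph coverings and simple graphs}

A graph $G$ \emph{covers} a graph $H$ if it can be mapped to $H$ so that the
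edges around each vertex go bijectively to the edges around its image. When
$H$ may have loops, parallel edges and semi-edges, this notion expresses many
classical properties. Write $F(b,c)$ for the one-vertex graph with $b$
semi-edges and $c$ loops. The simple covers of $F(3,0)$ are the
3-edge-colorable cubic graphs, and those of $F(1,1)$ are the cubic graphs with
a perfect matching.

The problem \textsc{$H$-Cover} of recognizing the covers of a fixed graph $H$
goes back to Abello, Fellows, and Stillwell~\cite{AFS}. Bok, Fiala,
Hlin\v{e}n\'y, Jedli\v{c}kov\'a, and Kratochv\'{\i}l~\cite{BFHJK} extended it to
graphs with semi-edges and classified the targets with at most two vertices,
proving hardness already for simple inputs. The restriction to simple graphs
raises a structural question which their paper does not treat: how much of a
multigraph is remembered by its simple covers?

\subsection{Generalized snarks}

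Bok, Fiala, Jedli\v{c}kov\'a, Kratochv\'{\i}l, and Seifrtov\'a~\cite{BFJKS} call a
connected graph $A$ \emph{stronger} than a connected graph $B$, written
$A\str B$, if every simple graph that covers $A$ also covers $B$. This holds
whenever $A$ covers $B$, but not only then. For example, $F(3,0)\str F(1,1)$,
although a semi-edge cannot be mapped to a loop. A simple graph that covers
$A$ and not $B$ is called a \emph{generalized snark}, since snarks are such
graphs for $A=F(1,1)$ and $B=F(3,0)$. The definition quantifies over
infinitely many graphs, and it is pointed out in~\cite{KN} that no way of
deciding it was known. The central conjecture on the relation says that
semi-edges are the only source of unexpected pairs.

\begin{conjecture}[Kratochv\'{\i}l~\cite{GROW}, see also~\cite{BFJKS,KN}]
\label{conj}
If $A$ has no semi-edges, then $A\str B$ if and only if $A$ covers $B$.
\end{conjecture}

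Kratochv\'{\i}l and Nedela~\cite{KN} proved the conjecture when $A$ consists of
two vertices joined by parallel edges, when $A$ is cubic with at most four
vertices, and when $B$ is $F(3,0)$ or $F(1,1)$. For these two targets they
described all stronger graphs by means of \emph{semi-covers}. They also showed
that $A\str B$ forces $|V(B)|$ to divide $2|V(A)|$. Most recently, Filipi,
Kratochv\'{\i}l, and Nedela~\cite{FKN} studied the relation in connection with
pairwise disjoint perfect matchings. These govern the covers of one-vertex
graphs, and we claim no novelty for one-vertex targets $B$. To our knowledge
the general conjecture has remained open, even for loopless $A$
\cite[Conjecture~3]{KN}.

\subsection{Formal definitions}

\begin{definition}
A \emph{graph} $G$ consists of finite sets $V(G)$ of \emph{vertices} and $D(G)$
of \emph{darts}, a mapping $o\colon D(G)\to V(G)$, and an involution
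$d\mapsto\bar d$ of $D(G)$. The dart $d$ leads from $o(d)$ to
$t(d)=o(\bar d)$. We put $D(v)=o^{-1}(v)$ and $\deg v=|D(v)|$. The sets
$\{d,\bar d\}$ are the \emph{links}. A link is a \emph{semi-edge} if
$d=\bar d$, a \emph{loop} if $d\ne\bar d$ and $o(d)=t(d)$, and an
\emph{ordinary edge} otherwise.
\end{definition}

A graph with a semi-edge or a loop has girth $1$, and two parallel edges form
a cycle of length $2$. Thus a graph is simple exactly when its girth is at
least $3$. Trees have no semi-edges and have infinite girth. A
\emph{1-factor} is a set of darts that is closed under inversion and has
exactly one dart at each vertex. It may contain semi-edges.

\begin{definition}
A \emph{covering projection} $f\colon G\to H$ maps vertices to vertices and
darts to darts, satisfies $f(\bar d)=\overline{f(d)}$, and restricts to a
bijection $D(v)\to D(f(v))$ for every vertex $v$. If one exists, $G$
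\emph{covers} $H$.
\end{definition}

If $H$ is connected, all vertices of $H$ have equally many preimages. We do
not require surjectivity for disconnected $H$. Hence $G$ covers $H$ exactly
when each component of $G$ covers some component of $H$.

A \emph{multipole} is defined like a graph, except that some darts, called
\emph{dangling}, have no inverse. For a covering projection from a multipole
to a graph, $f(\bar d)=\overline{f(d)}$ is required only of the non-dangling
darts. A \emph{multipole over $A$} is a multipole without semi-edges together
with a covering projection to $A$. Its vertices and darts lie \emph{over}
their images. Two distinct dangling darts over $d$ and $\bar d$ may be
\emph{joined}, that is, declared mutually inverse. When no dangling dart
remains, we have a cover of $A$ without semi-edges.

As in~\cite{KN}, the double cover $A^\odot$ consists of two copies $A_0,A_1$
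of $A$, where the two copies of each semi-edge are joined into an edge. The
copies of a vertex $v$ are $v_0$ and $v_1$.

The \emph{2-core} of a graph is its largest subgraph of minimum degree at
least two. It is obtained by repeatedly deleting a vertex of degree at most
one together with its link. A connected graph with empty 2-core is a tree with
at most one semi-edge added. Any other connected graph arises from its 2-core,
which is connected, by attaching a rooted \emph{hanging tree} $T_v$ at each
vertex $v$. A \emph{branch vertex} is a vertex of degree at least three in the
2-core.

\begin{observation}\label{o:core}
If $f\colon G\to H$ is a covering projection, then the 2-core of $G$ is the
preimage of the 2-core of $H$, and $f$ maps each $T_v$ isomorphically onto
$T_{f(v)}$.
\end{observation}

Indeed, images and preimages of subgraphs of minimum degree at least two again
have this property, and a covering projection between trees is an isomorphism.

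We use three published results. By K\"onig's theorem, a regular bipartite
multigraph decomposes into perfect matchings. By Petersen's theorem, a regular
multigraph of even degree without semi-edges decomposes into 2-factors
(see~\cite{LP} for both). By a theorem of Amit and Linial~\cite{AL}, a
connected simple graph of minimum degree $\delta\ge3$ has a $\delta$-connected
cover. The last result is needed only for the connectivity statements.

\subsection{Overview of our results}

Theorem~\ref{t:main} proves Conjecture~\ref{conj}, with generalized snarks of
any prescribed girth and with control of their edge-connectivity.
Theorem~\ref{t:char} determines the relation in full: $A\str B$ if and only if
some covering projection $A^\odot\to B$ identifies the two copies of every
branch vertex. Section~\ref{s:cons} derives the complexity of the relation,
answers a question of~\cite{BFJKS} on its equivalence classes, and gives a
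sparse incomparability lemma for covers.

We build on two ideas of~\cite{BFHJK}. The first is their bridge gadget
\cite[Section~4.3]{BFHJK}, in which counting edges and applying the
Handshaking lemma restricts the colors on the pendant edges. Their count is
tailored to two-vertex targets. We let the set of counted images vary from
edge to edge, and build the gadget so that every vertex contributes an even
amount. This works for all targets and for covers of any prescribed graph. The
second idea is to fix the vertex mapping first and to recover the edge mapping
by factorization theorems \cite[Section~2]{BFHJK}.

Other ingredients also have precedents. A cover with one vertex split open was
used as a gadget by Kratochv\'{\i}l, Proskurowski, and Telle~\cite{KPT}, and by
Bok et al.~\cite{BFJKR}, for $k$-regular $k$-edge-colorable targets. For
$B=F(3,0)$, the conclusion of Lemma~\ref{l:covertex} is the classical Parity
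Lemma for snarks. Gluing uniformly many copies of all local configurations is
the method behind Leighton's theorem~\cite{Leighton,Woodhouse}. The
arrangement of gadgets in Section~\ref{s:without} follows
Meredith~\cite{Meredith}, and the reduction in Section~\ref{s:small} is that
of~\cite{KPTa,BFJKS}.

\section{The impact of parity}\label{s:parity}

In this section we construct a multipole of large girth that no covering
projection to $B$ can distinguish from the complement of a single vertex. We
begin with a folklore fact.

\begin{lemma}\label{l:girth}
Let $X$ be a graph without semi-edges and with maximum degree at most
$\Delta$. For every $g$, it has a cover of girth at least $g$. For fixed
$\Delta$ and $g$, such a cover with $O(|V(X)|)$ vertices can be found in
polynomial time.
\end{lemma}

\begin{proof}
Let $X$ have girth $\gamma<g$. Color the links greedily so that distinct links
on a common cycle of length $\gamma$ get distinct colors. The number $r$ of
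colors is bounded in terms of $\Delta$ and $g$. Let $u_d\in\Ftwo^r$ be the unit
vector of the color of $\{d,\bar d\}$. Define a cover with vertex set
$V(X)\times\Ftwo^r$ and dart set $D(X)\times\Ftwo^r$, where $(d,z)$ starts at
$(o(d),z)$ and has inverse $(\bar d,z+u_d)$. A cycle of length at most $\gamma$
in this cover would project to a closed non-backtracking walk of the same
length, hence to a cycle of length $\gamma$. But the vectors $u_d$ have a
nonzero sum along such a cycle. So the girth has increased, and we repeat at
most $g$ times. \qed
\end{proof}

Let $M$ be a simple cover of $A$, and let $w$ be a vertex of $M$ over $v$.
Deleting $w$ and its darts leaves a multipole $M-w$ over $A$. For $d\in D(v)$,
let $z_d$ be its dangling dart that was inverse to the dart of $w$ over $d$.
Thus $z_d$ lies over $\bar d$.

\begin{lemma}\label{l:covertex}
Let $A$ be a connected graph of minimum degree $\delta\ge2$, let $v\in V(A)$,
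let $B$ be any graph, and let $g\ge3$. There are a connected cover $M$ of $A$
of girth at least $g$ and a vertex $w$ over $v$ with the following property.
For every covering projection $f\colon M-w\to B$ there is a vertex $a$ of $B$
such that
$$d\longmapsto\overline{f(z_d)}$$
is a bijection from $D(v)$ onto $D(a)$. If $\delta\ge3$, then $M$ can be chosen
$\delta$-connected.
\end{lemma}

\begin{proof}
We first construct a cover of $A$ with labels on its darts, and then sum the
labels along $f$.

\medskip\noindent\emph{The labels.}
Consider matrices over $\Ftwo$ with rows indexed by $D(v)$ and columns by
$D(B)$. Let $E_{d,e}$ be the matrix whose only $1$ is at position $(d,e)$. For
$a\in V(B)$ and a bijection $\beta\colon D(v)\to D(a)$, put
$P_\beta=\sum_dE_{d,\beta(d)}$. Let $\Gamma$ be the quotient of the space of all
such matrices by the span of the matrices $P_\beta$.

A \emph{label} is a mapping $y\colon D(B)\to\Gamma$. The labels form a finite
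vector space $Y$ over $\Ftwo$. Define $\bar y(e)=y(\bar e)$. For a vertex $u$
of $A$, call a tuple of labels $(y_d)_{d\in D(u)}$ \emph{balanced} if
\begin{equation}\label{e:bal}
\sum_{d\in D(u)}y_d(\beta(d))=0
\quad\text{for all $a\in V(B)$ and all bijections $\beta\colon D(u)\to D(a)$.}
\end{equation}
The balanced tuples form a subspace $U_u$ of $Y^{D(u)}$. By the choice of
$\Gamma$, the tuple $(y^*_d)_{d\in D(v)}$ in which $y^*_d(e)$ is the class of
$E_{d,e}$ belongs to $U_v$.

We claim that every coordinate projection $U_u\to Y$ is onto. Given
$d_0\in D(u)$ and $y\in Y$, choose $d_1\in D(u)\setminus\{d_0\}$ and put
$$y_d=y\quad(d\ne d_1),\qquad
y_{d_1}(e)=y(e)+\sum_{e'\in D(o(e))}y(e').$$
The sum in~\eqref{e:bal} is then twice $\sum_{e\in D(a)}y(e)$, which is zero.

\medskip\noindent\emph{The cover.}
Let $\Delta$ be the maximum degree of $A$ and let $N=2|Y|^\Delta$. For each
$u\in V(A)$ and each tuple in $U_u$, take $N/|U_u|$ vertices over $u$, with
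dangling darts labeled by that tuple. By the claim, for each dart $d$ of $A$
and each $y\in Y$, exactly $N/|Y|$ darts over $d$ carry the label $y$. This
number is even. We can therefore join the darts of type $(d,y)$ in pairs with
the darts of type $(\bar d,\bar y)$, also when these two types coincide.

The result is a cover of $A$ without semi-edges, in which every dart $x$ has a
label $y_x$. Every vertex carries a balanced tuple, and
$y_{\bar x}=\overline{y_x}$ for all $x$. These two properties persist when the
labels are pulled back to a further cover. Apply Lemma~\ref{l:girth}, and take
a component that contains a vertex carrying $(y^*_d)$. If $\delta\ge3$, pass to
a $\delta$-connected cover of this component, which does not lower the girth.
Call the resulting graph $M$, and let $w$ be a vertex over $v$ carrying
$(y^*_d)$.

\medskip\noindent\emph{The count.}
Let $f\colon M-w\to B$ be a covering projection, and put
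$e_d=\overline{f(z_d)}$. Consider the sum of $y_x(f(x))$ over all darts $x$ of
$M-w$. Grouped by vertices, it is zero by~\eqref{e:bal}. The two darts of a
link contribute the same element, since
$$y_{\bar x}(f(\bar x))=\overline{y_x}\bigl(\overline{f(x)}\bigr)=y_x(f(x)),$$
and so they cancel. The dangling dart $z_d$ has label $\overline{y^*_d}$ and
contributes $y^*_d(e_d)$. Hence $\sum_dy^*_d(e_d)=0$ in $\Gamma$. In other
words, $Z=\sum_dE_{d,e_d}$ is a sum of matrices $P_\beta$.

Fix a dart $d_0\in D(v)$ and let $a=o(e_{d_0})$. In the block of columns
$D(a)$, every row sum and every column sum of $Z$ equals the parity of the
number of summands $P_\beta$ for which $\beta$ maps onto $D(a)$. Row $d_0$ shows
that this parity is odd. So there is such a summand, and $\deg a=\deg v$.
Moreover, every row has its only $1$ in this block, and every column of the
block contains a $1$. Thus $d\mapsto e_d$ is a bijection onto $D(a)$. \qed
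\end{proof}

We call $C_v=M-w$ a \emph{co-vertex} for $v$, with respect to $B$ and $g$.

\begin{definition}
Take $r$ vertices over $v$ with all darts dangling, called \emph{real}
vertices, and $m<r$ copies of $C_v$. Join each dangling dart $z_d$ of each copy
to a dart over $d$ of a real vertex. If the bipartite incidence graph between
the real vertices and the copies is connected, the resulting multipole is a
\emph{cloud} over $v$ of \emph{excess} $r-m$.
\end{definition}

A cloud has exactly $r-m$ dangling darts over each $d\in D(v)$, all of them at
real vertices.

\begin{lemma}\label{l:cloud}
A covering projection from a cloud of excess $L$ to $B$ maps all real vertices
to the same vertex $a$. Each dart of $D(a)$ is the image of exactly $L$
dangling darts.
\end{lemma}

\begin{proof}
By Lemma~\ref{l:covertex}, the darts of real vertices that are joined to one
copy of $C_v$ are mapped bijectively to the darts at one vertex of $B$. So real
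vertices incident with the same copy have the same image, and by connectivity
all of them have the same image $a$. Each dart of $D(a)$ is the image of $r$
darts of real vertices, and exactly $m$ of these are joined to copies of
$C_v$. \qed
\end{proof}

\section{Graphs without semi-edges}\label{s:without}

The following theorem contains Conjecture~\ref{conj} as the case $g=3$. The
target need not be connected.

\begin{theorem}\label{t:main}
Let $A$ be a connected graph without semi-edges, let $B$ be a graph that $A$
does not cover, and let $g\ge3$. Then some connected simple graph of girth at
least $g$ covers $A$ and does not cover $B$.

If $\lambda\ge3$ and $A$ is $\lambda$-edge-connected with minimum degree at
least $\lambda$, then this graph can be chosen $\lambda$-edge-connected.
\end{theorem}

\begin{proof}
We construct a cover $G$ of $A$ of girth at least $g$ such that every covering
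projection $G\to B$ yields a covering projection $A\to B$. Some component of
$G$ is then the required graph.

\medskip\noindent\emph{Minimum degree at least two.}
For a vertex $v$ of degree $k$, identify $D(v)$ with $\mathbb Z_k$. Take real
vertices $r_{v,j}$, $j\in\mathbb Z_k$, and copies of $C_v$ numbered
$1,\dots,k-1$. Join the dart $z_d$ of the $i$-th copy to the dart over $d$ of
$r_{v,d+i}$. Every copy is incident with every real vertex, so this is a cloud
of excess $1$. Its dangling dart over $d$ is at $r_{v,d}$, and we call it $x_d$.
Join $x_d$ to $x_{\bar d}$ for every link $\{d,\bar d\}$ of $A$. This is
possible because $d\ne\bar d$, and it gives a cover $G$ of $A$.

Let $f\colon G\to B$ be a covering projection. Let $h(v)$ be the common image
of the real vertices over $v$, and put $h(d)=f(x_d)$. By Lemma~\ref{l:cloud},
$h$ maps $D(v)$ bijectively onto $D(h(v))$. Also
$h(\bar d)=f(\overline{x_d})=\overline{h(d)}$. So $h$ is a covering projection
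$A\to B$.

The links between real vertices form a matching, so every cycle of $G$ meets a
copy of some co-vertex $M-w$. Either the cycle lies in that copy, or it enters
the copy, follows a path in it, and leaves by another link. In the second case
the path and the two links correspond to a cycle of $M$ through $w$. In both
cases the length is at least $g$.

\medskip\noindent\emph{The general case.}
If $A$ is a tree, take $G=A$. Otherwise apply the construction above to the
2-cores of $A$ and $B$. Attach to each vertex of the result a copy of the tree
hanging at its image in $A$. This gives a cover $G$ of $A$ with the same girth.
By Observation~\ref{o:core}, a covering projection $f\colon G\to B$ restricts
to the 2-cores, and so yields a covering projection $h$ from the 2-core of $A$
to that of $B$. It also maps the copy of $T_v$ at a real vertex over $v$
isomorphically onto $T_{h(v)}$. These isomorphisms extend $h$ to all of $A$.

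\medskip\noindent\emph{Edge-connectivity.}
Under the additional assumption, $A$ is its own 2-core. Choose all the graphs
$M$ to be $\lambda$-connected, so that every co-vertex is
$(\lambda-1)$-edge-connected. Suppose that a partition of $V(G)$ into two
nonempty sides is crossed by a set $F$ of fewer than $\lambda$ links. Call a
subgraph \emph{split} if it meets both sides.

Suppose that a co-vertex $C$ is split. Then $F$ consists of $\lambda-1$ links
inside $C$. The graph $G-C$ is connected, because the cloud of $C$ contains
another co-vertex. So $G-C$ is not split, and contracting it to a vertex turns
$F$ into an edge cut of $M$. This is impossible, so no co-vertex is split.

Suppose next that the cloud over a vertex $v$ of degree $k\ge\lambda$ is split.
If its real vertices were all on one side, a co-vertex on the other side would
contribute $k$ links to $F$. Hence some side $S$ contains $q$ of them, where
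$1\le q\le k/2$, and each of the $k-1$ co-vertices contributes at least $q$
links. It follows that $q=1$ and that $F$ lies inside this cloud. Let $r_{v,d}$
be its real vertex in $S$. No other cloud is split, and $x_d$ leads to another
cloud, which lies in $S$. The vertices $u\ne v$ of $A$ whose clouds lie in $S$
thus form a nonempty set that is left only by the link $\{d,\bar d\}$. But $A$
has no bridge.

So no cloud is split, and $F$ corresponds to an edge cut of $A$ with fewer than
$\lambda$ links, a contradiction. \qed
\end{proof}

\section{Graphs with semi-edges}\label{s:with}

A \emph{semi-covering projection}~\cite{KN} from $A$ to a connected graph $B$
is an incidence-preserving mapping of vertices and links with the following
properties. The preimage of an ordinary edge is a perfect matching between the
preimages of its ends. The preimage of a semi-edge at $a$ is a 1-factor on the
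preimage of $a$. The preimage of a loop at $a$ is a 2-regular graph spanning
the preimage of $a$, and it may contain semi-edges.

\begin{theorem}\label{t:char}
Let $A$ and $B$ be connected graphs and let $g\ge3$. The following statements
are equivalent.
\begin{enumerate}
\item[(a)] $A\str B$.
\item[(b)] Every cover of $A$ of girth at least $g$ covers $B$.
\item[(c)] Every cover of $A$ without semi-edges covers $B$.
\item[(d)] There is a covering projection $f\colon A^\odot\to B$ such that
$f(v_0)=f(v_1)$ for every branch vertex $v$ of $A$.
\end{enumerate}
If $A$ has minimum degree at least three, they are also equivalent to
\begin{enumerate}
\item[(e)] There is a semi-covering projection from $A$ to $B$.
\end{enumerate}
\end{theorem}

The implications (c)$\Rightarrow$(a)$\Rightarrow$(b) are immediate. If (c)
fails, then some connected cover of $A$ without semi-edges does not cover $B$,
and Theorem~\ref{t:main} applied to it shows that (b) fails. The rest of the
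section compares (c) with (d) and (e). We first describe the vertex mappings
that extend to covering projections. We then settle the case of minimum degree
at least three, for graphs with colored darts. Finally we use the colors to
eliminate vertices of smaller degree.

\subsection{Extending vertex mappings}

In a \emph{colored graph}, each dart $d$ has a color $c(d)$ from a set with an
involution $c\mapsto\bar c$, and $c(\bar d)=\overline{c(d)}$. Covering
projections of colored graphs preserve colors, and multipoles over a colored
graph inherit its colors. Let $\mu_B(a,b,c)$ be the number of darts of color
$c$ from $a$ to $b$ in $B$. For $c=\bar c$, let $s_B(a,c)$ be the number of
semi-edges of color $c$ at $a$.

\begin{definition}
A mapping $\varphi\colon V(A)\to V(B)$ between colored graphs is
\emph{admissible} if the following conditions hold.
\begin{enumerate}
\item[(A1)] For all $v\in V(A)$, $b\in V(B)$ and all colors $c$, exactly
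$\mu_B(\varphi(v),b,c)$ darts of color $c$ lead from $v$ to $\varphi^{-1}(b)$.
\item[(A2)] For all $a\in V(B)$ and all colors $c=\bar c$, the graph
$A[\varphi,a,c]$, formed by $\varphi^{-1}(a)$ and the darts of color $c$ with
both ends in this set, has $s_B(a,c)$ pairwise disjoint 1-factors.
\end{enumerate}
\end{definition}

The next lemma is a variant of the extension results of
\cite[Section~2]{BFHJK}.

\begin{lemma}\label{l:extend}
Let $A$ and $B$ be colored graphs, $B$ connected, and let
$\varphi\colon V(A)\to V(B)$.
\begin{enumerate}
\item If $\varphi$ is admissible and $\pi\colon G\to A$ is a covering
projection, then $\varphi\pi$ is admissible. For the natural projection
$\pi\colon A^\odot\to A$, the converse holds as well.
\item If $A$ has no semi-edges, then $\varphi$ is admissible if and only if it
is the vertex mapping of a covering projection.
\item If there is only one color, then $\varphi$ is admissible if and only if
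it is the vertex mapping of a semi-covering projection.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Condition (A1) is local, and preimages of disjoint 1-factors are disjoint
1-factors. For the converse, note that disjoint 1-factors of a graph $X^\odot$,
restricted to the darts of $X_0$, give disjoint 1-factors of $X$. Apply this to
$X=A[\varphi,a,c]$.

2. A covering projection clearly satisfies (A1), and the preimages of the
semi-edges give (A2). Conversely, let $\varphi$ be admissible. We treat each
pair of triples $(a,b,c)$, $(b,a,\bar c)$ separately.

If the two triples differ, view the darts of color $c$ from $\varphi^{-1}(a)$
to $\varphi^{-1}(b)$ as edges between disjoint copies of these two sets. By
(A1) they form a $\mu_B(a,b,c)$-regular bipartite multigraph. Decompose it into
perfect matchings, and map these to the distinct darts of color $c$ from $a$ to
$b$. Map the inverse darts accordingly.

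If $a=b$ and $c=\bar c$, map the 1-factors from (A2) to the semi-edges of color
$c$ at $a$. The rest of $A[\varphi,a,c]$ is $2\ell$-regular, where $\ell$ is the
number of loops of color $c$ at $a$. Decompose it into $\ell$ 2-factors, orient
their cycles, and map each 2-factor to its own loop.

3. The same proof applies with one change. The $2\ell$-regular remainder may
now contain semi-edges. Their number is even, since the number of its darts is
even. Join them in pairs, apply Petersen's theorem, and separate them
again. \qed
\end{proof}

\subsection{Minimum degree at least three}

\begin{proposition}\label{p:three}
Let $A$ and $B$ be connected colored graphs, and let $A$ have minimum degree at
least three. Every cover of $A$ without semi-edges covers $B$ if and only if
there is an admissible mapping $V(A)\to V(B)$.
\end{proposition}

\begin{proof}
The `if' direction follows from parts 1 and 2 of Lemma~\ref{l:extend}. Suppose
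that no mapping is admissible. We construct a cover $G$ of $A$ in which every
covering projection to $B$ induces a mapping satisfying (A1), and which
contains an obstacle for each such mapping.

\medskip\noindent\emph{The obstacles.}
Let $\Phi$ be the set of mappings $V(A)\to V(B)$ that satisfy (A1). For each
$\varphi\in\Phi$, choose a pair $(a_\varphi,c_\varphi)$ that violates (A2), and
put $A_\varphi=A[\varphi,a_\varphi,c_\varphi]$. This graph is regular of degree
$\mu_B(a_\varphi,a_\varphi,c_\varphi)$. As in the proof of
Lemma~\ref{l:extend}, $A_\varphi^\odot$ does not have
$s_B(a_\varphi,c_\varphi)$ pairwise disjoint 1-factors.

Suppose that some vertex of some $A_\varphi$ has all its darts in $A_\varphi$.
By (A1), all darts at $a_\varphi$ then return to $a_\varphi$, so $B$ has only
one vertex. In this case $\varphi$ is the only vertex mapping, and $A^\odot$
does not cover $B$ by Lemma~\ref{l:extend}.

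We may thus assume that every vertex of every $A_\varphi$ has a dart outside
$A_\varphi$. Turn $A_\varphi^\odot$ into a multipole $X_\varphi$ over $A$ by
adding the missing darts as dangling ones. At each of its vertices choose one
dangling dart, called the \emph{handle}. Let $X$ be the disjoint union of all
the $X_\varphi$, and let $n=|V(X)|$.

\medskip\noindent\emph{The clouds.}
Take co-vertices with respect to the underlying uncolored graphs. Let $\Delta$
be the maximum degree of $A$. Choose a positive integer $L\ge3n\Delta$ that is
divisible by $6(\deg v-2)$ for every $v\in V(A)$.

Let $v$ have degree $k$, and put $m=L/(k-2)$. Then $3\mid m$ and $m\ge3n$. Fix
three darts $d_0,d_1,d_2\in D(v)$. Arrange $m$ real vertices and $m$ copies of
$C_v$ alternately in a cycle of length $2m$. The $i$-th link of this cycle
joins a dart over $d=d_{i\bmod3}$ of a real vertex to the dart $z_d$ of a copy.
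Join each of the $k-2$ remaining dangling darts of each copy to a new real
vertex, called a \emph{leaf}. We obtain a cloud over $v$ of excess $m(k-2)=L$.

Each of $z_{d_0},z_{d_1},z_{d_2}$ is avoided by the cycle in exactly $m/3$ of
the copies. Hence, for every $d\in D(v)$, at least $n$ leaves are attached by
their dart over $d$. We can therefore identify the vertices of $X$ over $v$
with distinct leaves, so that each leaf concerned is attached by the handle.
Its other darts are still dangling in the cloud.

Do this for all $v$, and join the darts that are joined in $X$. The clouds had
$L$ dangling darts over each dart $d$ of $A$, and each link of $X$ uses one
dart over some $d$ and one over $\bar d$. So equally many darts over $d$ and
over $\bar d$ remain dangling, and their number is even if $d=\bar d$. Join
them in any way. The result is a cover $G$ of $A$ without semi-edges.

\medskip\noindent\emph{The graph $G$ does not cover $B$.}
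Suppose that $f\colon G\to B$ is a covering projection. By Lemma~\ref{l:cloud},
it maps the real vertices over $v$ to a single vertex $\varphi(v)$. Consider
the darts that were dangling in the cloud over $v$. The $L$ of them that lie
over $d$ lead in $G$ to real vertices over $t(d)$. They are therefore mapped to
darts of color $c(d)$ from $\varphi(v)$ to $\varphi(t(d))$. By
Lemma~\ref{l:cloud} again, each dart at $\varphi(v)$ is the image of exactly
$L$ of the darts considered. Counting those whose image has color $c$ and leads
to $b$ gives
$$L\cdot\bigl|\{d\in D(v): c(d)=c,\ \varphi(t(d))=b\}\bigr|
=L\cdot\mu_B(\varphi(v),b,c).$$
Thus $\varphi\in\Phi$.

Now consider the subgraph $A_\varphi^\odot$ of $G$, and write $a=a_\varphi$ and
$c=c_\varphi$. Its vertices are real vertices over $\varphi^{-1}(a)$, so $f$
maps all of them to $a$. At each of them, its $\mu_B(a,a,c)$ darts are mapped
injectively, and hence bijectively, to the darts of color $c$ from $a$ to $a$.
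The preimages of the semi-edges among these are $s_B(a,c)$ pairwise disjoint
1-factors of $A_\varphi^\odot$, a contradiction. \qed
\end{proof}

With one color, Proposition~\ref{p:three} and part 3 of Lemma~\ref{l:extend}
prove that (c) and (e) are equivalent for minimum degree at least three.

\subsection{Vertices of small degree}\label{s:small}

Let every component of a graph $G$ contain a branch vertex. A \emph{thread} is
a walk $d_1,\dots,d_p$ in the 2-core, with $d_{i+1}\ne\overline{d_i}$ for all
$i<p$, whose ends are branch vertices and whose inner vertices are not. At a
vertex of degree two such a walk continues uniquely in both directions. Hence
every dart of the 2-core occurs in exactly one thread, at exactly one position.
A thread that meets a semi-edge retraces its steps, and a thread equals its own
reverse exactly when it contains a semi-edge.

The \emph{skeleton} $G^\circ$ is the following colored graph. Its vertices are
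the branch vertices, its darts are the threads, and inversion is reversal. The
color of a thread is the sequence of the isomorphism types of the trees hanging
at its $p+1$ consecutive vertices, and $\bar c$ is the reversed sequence. The
skeleton has minimum degree at least three. It has a semi-edge if and only if
$G$ has one, and $(G^\odot)^\circ=(G^\circ)^\odot$.

\begin{lemma}\label{l:skeleton}
Let every component of $G$ and of $H$ contain a branch vertex.
\begin{enumerate}
\item A mapping $V(G^\circ)\to V(H^\circ)$ is the restriction of a covering
projection $G\to H$ if and only if it is the vertex mapping of a covering
projection $G^\circ\to H^\circ$.
\item Every cover of $H^\circ$ without semi-edges is the skeleton of a cover of
$H$ without semi-edges.
\end{enumerate}
\end{lemma}

\begin{proof}
1. By Observation~\ref{o:core}, a covering projection $G\to H$ maps the threads
starting at a branch vertex bijectively to the threads starting at its image.
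It preserves colors and commutes with reversal.

Conversely, let $h\colon G^\circ\to H^\circ$ be a covering projection. A thread
$\theta$ and its image $h(\theta)$ have the same color, and hence the same
length. Map the $i$-th dart of $\theta$ to the $i$-th dart of $h(\theta)$. This
commutes with inversion, because $h$ commutes with reversal. It is locally
bijective at the branch vertices because $h$ is, and at the inner vertices
because threads do not backtrack. We obtain a covering projection between the
2-cores. By equality of colors, it extends to the hanging trees.

2. Replace each link by a path whose length and inner hanging trees are
prescribed by its color. At each original vertex attach the tree hanging at its
image in $H$. The new graph has the given skeleton, and it covers $H$ by
part~1. \qed
\end{proof}

\begin{proof}
We now finish the proof of Theorem~\ref{t:char} by showing that (c) and (d) are
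equivalent.

Suppose first that $A$ has a branch vertex. If $B$ has none, both statements
fail by Observation~\ref{o:core}. Otherwise, by Lemma~\ref{l:skeleton}, (c)
holds for $A$ and $B$ if and only if it holds for $A^\circ$ and $B^\circ$. By
Proposition~\ref{p:three}, this means that some mapping
$\varphi\colon V(A^\circ)\to V(B^\circ)$ is admissible. By
Lemma~\ref{l:extend}, $\varphi$ is admissible if and only if
$v_i\mapsto\varphi(v)$ is the vertex mapping of a covering projection
$(A^\circ)^\odot\to B^\circ$. By Lemma~\ref{l:skeleton}, the existence of such a
$\varphi$ is exactly (d).

Suppose now that $A$ has no branch vertex. Then (d) says only that $A^\odot$
covers $B$, which follows from (c). For the converse it suffices to show that
every cover $G$ of $A$ without semi-edges covers $A^\odot$. This is clear if
$A$ has no semi-edges. Otherwise the 2-core of $A$ is empty or is a path with a
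semi-edge at each end, so $A$ is a tree $T$ with one or two semi-edges added.
Deleting from $G$ the links over these semi-edges leaves disjoint copies of
$T$. Contracting the copies in $G$ gives a union of one or two perfect
matchings, which is a bipartite graph. Mapping the copies in its two classes to
$A_0$ and $A_1$, respectively, gives a covering projection
$G\to A^\odot$. \qed
\end{proof}

The degree assumption in (e) cannot be dropped. Let $A$ have a loop at $v$,
edges $vp$ and $vq$, and a semi-edge at each of $p$ and $q$. Let $B$ be the
triangle $vpq$ with a loop at $v$. The mapping $v_0,v_1\mapsto v$,
$p_0,q_1\mapsto p$, $p_1,q_0\mapsto q$ verifies (d). There is no semi-covering
projection, since no vertex of degree two in $B$ has a loop or a semi-edge.

\section{Consequences}\label{s:cons}

\begin{corollary}
Deciding whether $A\str B$ for given connected graphs $A$ and $B$ is
NP-complete.
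\end{corollary}

\begin{proof}
The projection in Theorem~\ref{t:char}(d) is a certificate. For a simple cubic
graph $A$, the statement $A\str F(3,0)$ means that $A$ is 3-edge-colorable,
which is NP-hard to decide~\cite{Holyer}. \qed
\end{proof}

Bok et al.~\cite{BFJKS} asked whether two graphs can be stronger than each
other while neither covers the other. They can, but only in the absence of
branch vertices.

\begin{corollary}
Let $A$ and $B$ be connected graphs.
\begin{enumerate}
\item If $A$ has a branch vertex and $A\str B$, then $|V(B)|$ divides $|V(A)|$.
If also $B\str A$, then $A$ and $B$ are isomorphic.
\item There are $A$ and $B$ such that $A\str B$ and $B\str A$, and neither
covers the other.
\end{enumerate}
\end{corollary}

\begin{proof}
1. Under the projection in (d), the preimage of a branch vertex of $B$ consists
of pairs $v_0,v_1$. Its size $2|V(A)|/|V(B)|$ is therefore even.

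If also $B\str A$, there are admissible mappings between $A^\circ$ and
$B^\circ$ in both directions. They are onto by (A1) and connectivity, and hence
bijective. Let $\varphi$ be the one from $A^\circ$. By (A1) it preserves the
numbers $\mu$. A 1-factor of a one-vertex graph is a semi-edge, so (A2) gives
$s_{A^\circ}(v,c)\ge s_{B^\circ}(\varphi(v),c)$ for all $v$ and $c=\bar c$. The
opposite mapping shows that $B^\circ$ has at least as many semi-edges as
$A^\circ$, so equality holds throughout. The skeletons are thus isomorphic. By
Lemma~\ref{l:skeleton}, $A$ and $B$ cover each other, and so they are
isomorphic.

2. Take a path on four vertices with a semi-edge at each end. Obtain $A$ by
attaching a pendant vertex to each of its two inner vertices, and $B$ by
attaching a pendant vertex to each of its two ends. Both $A^\odot$ and
$B^\odot$ are an 8-cycle on which pairs of consecutive vertices with and
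without a pendant neighbor alternate. There are no branch vertices, so
$A\str B$ and $B\str A$ by (d). The graphs $A$ and $B$ have six vertices each
and are not isomorphic, so neither covers the other. \qed
\end{proof}

The next statement is the counterpart for covers of the sparse incomparability
lemma for homomorphisms, in the form given by Ne\v{s}et\v{r}il and
Zhu~\cite{NZ}.

\begin{corollary}
For every connected graph $A$ without semi-edges and all $g$ and $n$, there is
a connected cover $G$ of $A$ of girth at least $g$ such that $G$ and $A$ cover
exactly the same connected graphs on at most $n$ vertices.
\end{corollary}

\begin{proof}
There are finitely many connected graphs on at most $n$ vertices whose maximum
degree does not exceed that of $A$. Apply Theorem~\ref{t:main} to the disjoint
union of those that $A$ does not cover. \qed
\end{proof}

\begin{corollary}
For every fixed connected graph $H$ and every fixed $g\ge3$,
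\textsc{$H$-Cover} for inputs without semi-edges reduces in polynomial time to
\textsc{$H$-Cover} for simple inputs of girth at least $g$.
\end{corollary}

\begin{proof}
We may assume that the maximum degree of the input is at most that of $H$.
Apply the construction from the proof of Theorem~\ref{t:main}, without the
connectivity requirement, to each component $A$ of the input, with $B=H$. The
resulting graph $G$ covers $A$, and it covers $H$ only if $A$ does. So $G$
covers $H$ if and only if $A$ does. The number $N$ in Lemma~\ref{l:covertex} is
bounded by a constant, so each co-vertex has $O(|V(A)|)$ vertices and can be
found in polynomial time. \qed
\end{proof}

Covers of bipartite graphs are bipartite. Hence the hardness results
of~\cite{BFHJK} for simple inputs, and for simple bipartite inputs, remain true
for such inputs of any prescribed girth.

\section{Conclusion}

A graph without semi-edges covers everything that all its simple covers do,
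and for graphs with semi-edges one double cover decides the matter. Both
statements rest on Lemma~\ref{l:covertex}, which extends the parity argument
for pendant edges to an arbitrary target graph.

Our generalized snarks are large. The space of labels has size exponential in
the size of $B$, and we have made no attempt to reduce it.

\begin{problem}
Is there a polynomial $p$ such that, whenever $A$ is not stronger than $B$,
some simple graph with at most $p(|D(A)|+|D(B)|)$ vertices covers $A$ and does
not cover $B$?
\end{problem}

\end{document}
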